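# Cyclic 2-spreads of V(6,q) from two power sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jameson and Sheekey classified the 2-spreads of $V(6,q)$ with a transitive cyclic group, in characteristic greater than 3. We give a short, self-contained proof that uses no point counts on curves and no computer. Two power sums give the normal form, and a cyclic group of order $q\mp1$ lists the equivalence classes. The method also covers characteristics 2 and 3.

## 1. The theorem and its background

Let $q$ be a power of a prime $p$. Put $K=\mathbb F_q$, $E=\mathbb F_{q^2}$ and $\bar a=a^q$. We write $\propto$ for equality up to a nonzero scalar. Call a cubic $P\in E[x]$ **good** if it is irreducible and, for all $x,y\in E^\times$,

$$\frac{x^3P(x^{q-1})}{y^3P(y^{q-1})}\in K\ \Longrightarrow\ \frac xy\in K. \tag{1}$$

Let $G$ be the group of Möbius maps

$$\varphi(x)=\frac{\bar ux+v}{\bar vx+u}\qquad(u,v\in E,\ u\bar u\ne v\bar v),$$

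and put $P^\varphi=(\bar vx+u)^3P(\varphi(x))$. As in [JS, Corollary 2.5], $Q$ is **projectively equivalent** to $P$ if $Q\propto P^\varphi$ for some $\varphi\in G$. It is **equivalent** to $P$ if this holds after possibly conjugating the coefficients of $P$.

Pauley and Bamberg [PB] showed that good cubics describe the non-Desarguesian cyclic 2-spreads of $V(6,q)$, and hence a class of flag-transitive linear spaces. We reprove this in Section 5.

For $p\neq3$, let $\omega\in E$ be a primitive cube root of unity, and define $\chi=\pm1$ by $q\equiv\chi\pmod 3$. For $\delta\in E$ put

$$P_\delta=x^3-\delta x^2-(\delta+3)x-1,\qquad \theta(\delta)=\frac{\delta-3\omega}{\delta-3\omega^2}.$$

The $P_\delta$ are Shanks's simplest cubics [S], called $P_{\delta,1}$ in [JS].

**Theorem 1.** *Let $p>3$.*

**(a)** *An irreducible cubic is good if and only if it is projectively equivalent to some $P_\delta$.*

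**(b)** *$P_\delta$ is irreducible if and only if $\theta(\delta)$ is a noncube in $E^\times$. Two irreducible cubics $P_\delta,P_{\delta'}$ are equivalent if and only if they are projectively equivalent, if and only if $\theta(\delta')^{q+\chi}=\theta(\delta)^{\pm(q+\chi)}$.*

**(c)** *There are exactly $(q-\chi)/3$ classes of good cubics, each containing $q^3-q$ monic cubics. If $\xi$ generates $E^\times$, representatives are the $P_\delta$ with $\theta(\delta)=\xi^k$, where $0<k<(q-\chi)/2$ and $3\nmid k$.*

This contains the main result of [JS] (Corollary 7.17) and its enumeration (Corollary 7.8). Its list of coefficients (Theorem 6.1) is deduced in Section 4.

**Previous work.** Examples were constructed by Kantor [K], Pauley and Bamberg [PB], and Feng and Lu [FL]. The only proof of the classification that I know is in [JS]. It uses the Aubry–Perret bound, a Magma search for $q<47$, a case analysis of factorisations of a quartic, separate counts of three families, and orbit polynomials. The normal form emerges at the end, because two counts agree.

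Condition (1) says that a certain rational function of degree three is a permutation. Such functions were classified by Ferraguti and Micheli [FM]. Shorter proofs are due to Ding and Zieve [DZ], using a Weil-type bound and a computer check for $q\le9$, and to Hou [H], using Hermite's criterion and a formula of Carlitz. Li and Tang [LT] derive coefficient conditions from that classification. These results allow Möbius maps on both sides of the function, so they do not by themselves separate the spreads. We use none of them, but **the idea of taking low power sums of a partial fraction expansion is Hou's**. The description by two cubes in Step 3 is the Rédei-function viewpoint of [DZ].

**What is new.** We move one fibre of the rational function to $\{-1,0,\infty\}$. Two one-line sums then produce $P_\delta$ directly, with no cases. The invariant $\theta$ replaces all the enumerations. The whole proof of Theorem 1 is in Sections 2 and 3. As by-products we find the classes under all field automorphisms (Section 5) and remove the restriction $p>3$ (Section 6).

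## 2. The unit circle

Put $r^*=r^{-q}$ for $r\in\overline K\cup\{\infty\}$. The fixed points of this bijection form the circle $\mu=\{z\in E:z\bar z=1\}$, of size $q+1$.

We regard a nonzero polynomial $F=\sum_{i=0}^3a_ix^i$ as having three roots, counting $\infty$ with multiplicity $3-\deg F$. Accordingly $(x-\infty)^3$ means $1$. For $p\ne3$, any three distinct cubes $(x-r)^3$ are linearly independent, by Vandermonde's determinant. So a *pencil*, meaning a two-dimensional space of such polynomials, contains at most two of them.

For $F\in E[x]$ put $\tilde F=\sum\bar a_{3-i}x^i$. Its roots are the $r^*$, where $r$ runs over the roots of $F$, and

$$\tilde F(z)=z^3\,\overline{F(z)}\qquad(z\in\mu). \tag{2}$$

The map $y\mapsto z=y^{q-1}$ identifies the projective line $E^\times/K^\times$ with $\mu$. For an irreducible cubic $P$, it sends $y^3P(y^{q-1})$ to $\tilde P(z)/P(z)$, by (2). Hence

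$$P\text{ is good}\iff\tilde P/P\text{ is injective on }\mu. \tag{3}$$

Under the same identification, the $K$-linear bijections $y\mapsto uy+\bar v\bar y$ of $E$ induce the maps $\varphi\in G$. Thus $G\cong\mathrm{PGL}_2(q)$ is 3-transitive on $\mu$, and so contains every Möbius map preserving $\mu$. Its elements commute with $*$, by substitution. Therefore *$G$ is the group of all Möbius maps commuting with $*$.*

Finally, $\widetilde{F^\varphi}=(\tilde F)^\varphi$. So $G$ preserves goodness, by (3).

## 3. Proof of Theorem 1

Write $\mu'=\mu\setminus\{-1\}$, a set of $q$ elements.

### Step 1. Every good cubic is projectively equivalent to some $P_\delta$

Let $P$ be good. By (3), $\Pi=\langle P,\tilde P\rangle$ is a pencil. For $z\in\mu$, its only member vanishing at $z$ is, up to a scalar,

$$M_z=P(z)\tilde P-\tilde P(z)P.$$

Since $\tilde M_z\in\Pi$ also vanishes at $z$, the roots of $M_z$ are permuted by $*$. By (3), $z$ is its only root in $\mu$.

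As $\Pi$ contains at most two cubes, we can choose $z$ with $M_z\not\propto(x-z)^3$. Then $M_z$ has a root $r\notin\mu$, so its three roots are $z,r,r^*$. Hence $r^{**}=r$, that is, $r\in E\cup\{\infty\}$. After swapping $r$ and $r^*$ if necessary, $r\in E$.

For $\lambda\in\mu$, the map $x\mapsto(\lambda x+r)/(\bar r\lambda x+1)$ lies in $G$ and sends $0,\infty$ to $r,r^*$. For a suitable $\lambda$ it also sends $-1$ to $z$. Transforming $P$ by this map, we may assume that $P$ is monic and $x(x+1)\in\Pi$. Thus

$$\tilde P=\kappa P+\nu\,x(x+1)\qquad\text{for some }\kappa,\nu\in E. \tag{4}$$

Expand in partial fractions:

$$f=\frac{P}{x(x+1)}=g+e,\qquad g=x+\frac bx+\frac c{x+1}\qquad(b,c,e\in E).$$

Since $\tilde P/P=\kappa+\nu/f$, the function $f$ is injective on $\mu'$. By (2) and (4), $f(z)^q=\kappa f(z)+\nu$ there. So the $q$ values of $g$ on $\mu'$ are exactly the roots of a polynomial $Y^q-\kappa Y-\nu'$. Likewise, the $q$ values of $y=1/(z+1)$ are the roots of $Y^q+Y-1$.

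Since $q>3$, neither polynomial has a term in $Y^{q-1}$ or $Y^{q-2}$. Summing over $z\in\mu'$, we get

$$\sum g=\sum g^2=\sum y=\sum y^2=0.$$

Also $\sum1=0$, and $\sum z^j=-(-1)^j$ for $0<|j|\le q$, because the sum of $z^j$ over $\mu$ vanishes. Therefore

$$0=\sum g=1+b,$$

so $b=-1$. Then

$$0=\sum g^2=\sum\Big((z-z^{-1})^2+2c(1-z^{-1})+c^2y^2\Big)=-2-2c,$$

so $c=-1$. Hence

$$P=x(x+1)\Big(x-\frac1x-\frac1{x+1}+e\Big)=P_{-1-e}.$$

### Step 2. Every irreducible $P_\delta$ is good

From the definitions,

$$P_\delta=P_0-\delta\,x(x+1),\qquad\tilde P_\delta=-P_\delta-(\delta+\bar\delta+3)\,x(x+1). \tag{5}$$

The function $h=P_0/(x(x+1))=x-1-\frac1x-\frac1{x+1}$ satisfies

$$h(z)-h(t)=\frac{(z-t)(zt+z+1)(zt+t+1)}{zt(z+1)(t+1)}.$$

For $z,t\in\mu'$ we have $zt+t+1=zt\cdot\overline{(zt+z+1)}$. If one of these two factors vanishes, then both do, and $z=t$. So $h$ is injective on $\mu'$. By (2) and (5), its values there are the $q$ roots of $Y^q+Y+3$.

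If $P_\delta$ is irreducible, then $\delta$ is not one of these values, so $\delta+\bar\delta+3\ne0$. Since $h(-1)=\infty$, the function

$$\frac{\tilde P_\delta}{P_\delta}=-1-\frac{\delta+\bar\delta+3}{h-\delta}$$

is injective on $\mu$. This proves (a). It also shows that all irreducible $P_\delta$ have the same pencil $\langle P_\delta,\tilde P_\delta\rangle=\Pi_0:=\langle P_0,x(x+1)\rangle$.

### Step 3. The classes

The pencil $\Pi_0$ contains the two cubes $P_{3\omega}=(x-\omega)^3$ and $P_{3\omega^2}=(x-\omega^2)^3$, and

$$P_\delta\propto(\delta-3\omega^2)(x-\omega)^3-(\delta-3\omega)(x-\omega^2)^3.$$

In the coordinate $w=(x-\omega)/(x-\omega^2)$, the roots of $P_\delta$ are therefore given by

$$w^3=\theta(\delta).$$

So $\theta$ matches the irreducible $P_\delta$ bijectively with the noncubes of $E^\times$.

An element of $G$ carrying one irreducible $P_\delta$ to another preserves $\Pi_0$. It permutes the two cubes in $\Pi_0$, so it stabilises $\{\omega,\omega^2\}$.

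In the coordinate $w$, this pair is $\{0,\infty\}$. The element $x\mapsto1/x$ of $G$ becomes $w\mapsto\omega^2/w$. Since $\bar\omega=\omega^\chi$, the map $*$ becomes $w\mapsto\omega^2w^{-\chi q}$. Thus $w\mapsto\lambda w$ commutes with $*$ exactly when $\lambda$ lies in

$$T=\{\lambda\in E^\times:\lambda^{q+\chi}=1\}.$$

The stabiliser of the pair therefore consists of the maps $w\mapsto\lambda w$ and $w\mapsto\lambda\omega^2/w$ with $\lambda\in T$. They replace $\theta$ by $\lambda^3\theta^{\pm1}$. Cubing permutes $T$, because $3\nmid q+\chi$. Hence *projective classes correspond to noncubes of $E^\times/T$, up to inversion.*

The group $E^\times/T$ is cyclic of order $q-\chi$. We have $\theta(\bar\delta)=\theta(\delta)^{\chi q}$ and $\chi q\equiv1\pmod{q-\chi}$. So conjugating the coefficients preserves every projective class. This proves (b).

The noncubes of $E^\times/T$ are the $2(q-\chi)/3$ cosets $\xi^kT$ with $3\nmid k$. None is its own inverse, since $3\mid q-\chi$. This gives the number of classes and the representatives.

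It also shows that an element of $G$ fixing an irreducible $P_\delta$ up to a scalar has the form $w\mapsto\lambda w$, with $\lambda\in T$ and $\lambda^3=1$. Then $\lambda=1$. So every class contains $|G|=q^3-q$ monic cubics, which proves (c). ∎

## 4. The good cubics by their coefficients

**Corollary 2** ([JS, Theorem 6.1]). *Let $p>3$. A monic irreducible cubic over $E$ is good if and only if it has one of the following forms:*

1. *$x^3-\eta$, with $q\equiv1\pmod3$;*
2. *$x^3-\delta x^2-(\delta\alpha+3\alpha^{1-q})x-\big(\delta(\alpha^2-\alpha^{1-q})/3+\alpha^{2-q}\big)$, with $\alpha\neq0$ and $\frac{4-\alpha^{q+1}}{3\alpha^{q+1}}$ a nonzero square in $K$;*
3. *$x^3-\delta x^2-\gamma x+\delta\gamma/9$, with $\gamma^{(q+1)/2}=3$.*

*Proof.* Give a $*$-stable pair of distinct points type $+1$ if $*$ swaps them, and type $-1$ if it fixes them. The group $G$ is transitive on each type, by the maps in Step 1 and by 3-transitivity on $\mu$. The pair $\{\omega,\omega^2\}$ has type $\chi$. By Theorem 1, an irreducible cubic is therefore good exactly when it lies in $\langle(x-r)^3,(x-s)^3\rangle$ for a stable pair $\{r,s\}$ of type $\chi$.

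The pair $\{0,\infty\}$ has type $+1$ and gives form 1. The other stable pairs are the root sets of the separable quadratics $x^2+\alpha x+\beta$ over $E$ with $\beta\bar\beta=1$ and $\alpha=\beta\bar\alpha$. The monic cubics in the corresponding pencil are

$$x^3-\delta x^2-(\delta\alpha+3\beta)x-\big(\delta(\alpha^2-\beta)/3+\alpha\beta\big),$$

as one checks at $\delta=3r$ and $\delta=3s$. Recall that $\chi$ is the quadratic character of $-3$ in $K$.

If $\alpha\ne0$, then $\beta=\alpha^{1-q}$ and $r,s=\alpha(-1\pm d)/2$, where $d^2=1-4\alpha^{-(q+1)}\in K^\times$. If $\bar d=d$ then $\bar rs=1$, and if $\bar d=-d$ then $\bar rr=1$. So the type is $\chi$ exactly when $-d^2/3$ is a square in $K$. This is form 2.

If $\alpha=0$, put $\gamma=3\beta$. Then $s=-r$, and the type is $-r^{q+1}=-(-\gamma/3)^{(q+1)/2}=\chi\gamma^{(q+1)/2}/3$. This is form 3. ∎

The statement in [JS] has two further features, which we record for completeness.

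*Provisos.* It requires $\eta^{q+1}\ne1$ in form 1, and (equivalently to its wording) $\Delta:=(\alpha\bar\delta+3)^{q+1}-\delta^{q+1}\ne0$ in form 2. These are automatic, since failure would give $\tilde P\propto P$, contrary to (3). This is clear in form 1. In form 2, the member $\tilde P-\overline{P(0)}P$ of the pencil has no $x^3$ term and has $x^2$-coefficient $-\bar\beta\Delta/3$. A member lacking both terms is zero.

*The auxiliary curve.* It also determines when $H_P=(P(z)\tilde P(t)-\tilde P(z)P(t))/(z-t)$ is reducible over $\overline K$, for irreducible $P$ with $H_P\ne0$. Here $P$ and $\tilde P$ are coprime, so $H_P$ has bidegree $(2,2)$ and no factor in one variable. Also $z-t\nmid H_P$, as $\tilde P/P$ is separable. So $H_P$ is reducible exactly when $\tilde P/P$ is invariant under a nonidentity Möbius map. Such a map has order 3. If its fixed points are $r,s$, invariance means that $\langle P,\tilde P\rangle=\langle(x-r)^3,(x-s)^3\rangle$. The pair is then $*$-stable, and we get the same three families without the condition on the type.

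## 5. From cubics to spreads

For completeness we prove the correspondence of [PB], using the standard Sylow argument. Assume only that $q>2$. Identify $V(6,q)$ with $L=\mathbb F_{q^6}$, and let $N:L\to E$ be the norm. The cyclic group used in [PB, JS] is

$$C=\{c\in L^\times:N(c)\in K\},\qquad|C|=(q-1)(q^4+q^2+1).$$

A 2-spread has $q^4+q^2+1$ members. The Desarguesian one is $\mathcal D=\{aE:a\in L^\times\}$.

**Spreads on which $C$ is transitive.** Every two-dimensional $K$-subspace is the image of $E$ under a map $x\mapsto ax+b\bar x$ with $a,b\in L$. After replacing $x$ by $\bar x$ if necessary and rescaling, it is $\ell_\varepsilon=\{x-\varepsilon\bar x:x\in E\}$. It belongs to $\mathcal D$ exactly when $\varepsilon\in E$, and then its orbit can be no spread other than $\mathcal D$.

Otherwise $\varepsilon$ has a cubic minimal polynomial $P$ over $E$, and

$$N(x-\varepsilon\bar x)=y^3P(y^{q-1}),\qquad y=\bar x.$$

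By counting, the orbit $\ell_\varepsilon^C$ is a spread exactly when the subspaces $c\ell_\varepsilon$, for $c\in C/K^\times$, meet pairwise in $0$. This says that no two $K$-independent vectors of $\ell_\varepsilon$ have their ratio in $C$, which is (1).

**Equivalences.** The number $q^2-q+1$ is odd, exceeds 3 and is not divisible by 9. So it has a prime factor $\pi>3$, and $q$ has order 6 modulo $\pi$. The Sylow $\pi$-subgroup $R$ of $L^\times$ therefore lies in $C$, is a Sylow subgroup of $\mathrm{GL}(6,q)$, and satisfies $K[R]=L$.

Suppose $\psi\in\Gamma\mathrm L(6,q)$ maps one $C$-invariant spread to another, $\mathcal S$. Then $R$ and $\psi R\psi^{-1}$ are Sylow subgroups of the stabiliser of $\mathcal S$ in $\mathrm{GL}(6,q)$. After composing with an element of that stabiliser, $\psi$ normalises $R$, and hence $L$. So $\psi(x)=cx^\tau$ with $\tau\in\operatorname{Aut}L$, and $\psi$ is linear exactly when $\tau$ fixes $K$ pointwise. These maps normalise $C$ and preserve $\mathcal D$. In particular, good cubics give non-Desarguesian spreads.

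Thus $\ell_\varepsilon^C$ can be mapped to $\ell_\zeta^C$ exactly when $c\,\ell_{\varepsilon^\tau}=\ell_\zeta$ for some $c$ and $\tau$. Two parametrisations of one subspace differ by a $K$-linear bijection $x\mapsto ux-v\bar x$ of $E$, and

$$(ux-v\bar x)-\zeta\,\overline{(ux-v\bar x)}=(\bar v\zeta+u)x-(\bar u\zeta+v)\bar x.$$

So the condition is that $\varepsilon^\tau=\varphi(\zeta)$ for some $\varphi\in G$. When $\tau$ ranges over $\operatorname{Gal}(L/K)$, this is precisely equivalence of the minimal polynomials.

**Other cyclic groups.** Let a cyclic group $H\le\mathrm{GL}(6,q)$ be transitive on a non-Desarguesian 2-spread. Then $\pi$ divides $|H|$. After conjugation, $H$ contains a nonidentity element of $R$, so it lies in the centraliser $L^\times$ of that element. A member of the spread is not an $E$-subspace, so its stabiliser in $L^\times$ is $K^\times$. Comparing orders gives $HK^\times=C$.

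**Corollary 3.** *Let $p>3$. Up to $\mathrm{GL}(6,q)$, there are exactly $(q-\chi)/3$ non-Desarguesian 2-spreads of $V(6,q)$ with a transitive cyclic linear group. They are given by the cubics in Theorem 1(c). Their $\Gamma\mathrm L(6,q)$-classes correspond to the orbits of multiplication by $-1$ and $p$ on $\{k\in\mathbb Z/(q-\chi):3\nmid k\}$.*

*Proof.* Combine the above with Step 3 and the identity $\theta(\delta^p)=\theta(\delta)^{\pm p}$. ∎

The count in [JS] uses the equivalence of cubics defined in Section 1, which allows only $\operatorname{Gal}(E/K)$. It is therefore the count under $\mathrm{GL}(6,q)$. The count under $\Gamma\mathrm L(6,q)$ is the same for prime $q$, but can be smaller otherwise. For $q=25$ the two counts are 8 and 5.

## 6. Characteristics 2 and 3

**Theorem 4.** *For every prime power $q$, Theorem 1(a) holds, equivalence and projective equivalence of good cubics coincide, and there are $\lfloor(q+1)/3\rfloor$ classes.*

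*Proof.* Step 2 holds in every characteristic. The other two steps need small changes.

*Step 1.* If $p=3$ and every $M_z$ were a multiple of a cube, then $\Pi=\langle x^3,1\rangle$ would contain no irreducible cubic. So we reach (4) for every $q$. Here $b=P(0)$ and $c=-P(-1)\ne0$. Comparing leading coefficients in (4) gives $\kappa=\bar b$, and evaluating at $-1$ gives $\bar c=-\kappa c$.

Thus the values of $cy$ on $\mu'$ are the roots of $Y^q-\kappa Y+\kappa c$. This differs from the polynomial for $g$ only in its constant term. By Newton's identities,

$$\sum\big(g^k-(cy)^k\big)=0\qquad(1\le k<q).$$

The case $k=1$ gives $b=-1$, whence $\kappa=-1$ and $c\in K^\times$. For $q=2$ this forces $c=-1$. For odd $q$, the case $k=2$ gives $c=-1$ as before. For even $q\ge4$, the case $k=3$ reads

$$0=\sum\Big((z+z^{-1})^3+c\,(z+1)^3z^{-2}+c^2z^{-1}\Big)=c+c^2,$$

so again $c=-1$.

*Step 3.* This is unchanged for $p=2$. For $p=3$, use the coordinate $w=(x+1)/(x-1)$, in which $*$ is $w\mapsto-w^q$. The only cube in $\Pi_0$ is $P_0=(x-1)^3$. For $\delta\ne0$, the roots of $P_\delta$ are given by $w^3-w=1/\delta$. So $P_\delta$ is irreducible exactly when $\operatorname{Tr}_{E/\mathbb F_3}(1/\delta)\ne0$.

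An element of $G$ preserving $\Pi_0$ fixes $w=\infty$ and preserves $\langle w^3-w,1\rangle$. These elements are the maps $w\mapsto\pm w+t$ with $t+\bar t=0$. They replace $1/\delta$ by $\pm1/\delta+t^3-t$.

The map $t\mapsto t^3-t$ permutes the kernel of $\operatorname{Tr}_{E/K}$, because that kernel meets $\mathbb F_3$ in $0$. So $\operatorname{Tr}_{E/K}(1/\delta)$, up to sign, is a complete invariant. It is unchanged by $\delta\mapsto\bar\delta$. It ranges over the $2q/3$ elements of $K$ with nonzero trace to $\mathbb F_3$, so there are $q/3$ classes. ∎
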